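# A Short Proof for Computing Twin-Width Parameterized by the Feedback Edge Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabán, Ganian and Rocton proved two results on graphs with feedback edge number $k$: deciding whether the twin-width is at most 2 admits a linear bikernel, and a contraction sequence of width at most one above the optimum can be found in fixed-parameter time. We give short, self-contained proofs of both. The first follows from one lemma on merging all parts that meet a path. For the second, we add an auxiliary red path, ordered according to an optimal contraction sequence of a small induced subgraph, and fold all long paths of the input onto it. The running time is $2^{O(k^2\log k)}+n^{O(1)}$.

## 1 Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé and Watrigant [6], who showed that first-order model checking is fixed-parameter tractable when a contraction sequence of bounded width is supplied. Finding such sequences is difficult. Recognizing twin-width at most 4 is NP-complete [5], and no fixed-parameter approximation is known when the parameter is twin-width itself. Algorithms have therefore been sought under more restrictive parameters, beginning with the feedback edge number [2] and continuing with vertex integrity and treedepth [3, 4, 7].

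**Contribution.** We give new proofs of the two main theorems of Balabán, Ganian and Rocton [2]. In both, $G$ is an $n$-vertex graph with feedback edge number $k$.

**Theorem 1.** *Deciding whether $\operatorname{tww}(G)\le 2$ admits a bikernel with $O(k)$ vertices and edges. A contraction sequence of width at most 2, if there is one, can be computed in time $2^{O(k\log k)}+n^{O(1)}$.*

**Theorem 2.** *A contraction sequence of $G$ of width at most $\operatorname{tww}(G)+1$ can be computed in time $2^{O(k^2\log k)}+n^{O(1)}$.*

In [2], both proofs start with a long preprocessing phase. It cuts down trees and turns paths red while preserving the twin-width exactly, and it is justified by several case analyses of an optimal sequence. Theorem 1 then needs a normal form for sequences of width 2. Theorem 2 needs a simulation by gadgets called centipedes, and has a non-elementary running time.

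The closest earlier work is the follow-up [3] by the same authors (see also the journal article [4]), which simplifies the proof of Theorem 2 and reduces the instance to size $O(k^2)$. It extends a contraction sequence of a small part of the graph to the whole graph, a plan that we also follow. That proof still relies on the preprocessing of [2] and on Theorem 1, and it maintains a detailed invariant on a forest of partially merged paths. We match the quadratic bound without this preprocessing, normal form or invariant. No external result is needed in our proofs.

**Proof Overview and Techniques.** The input consists of $O(k)$ paths with trees attached. For Theorem 1, we want to contract a path $M$ to one vertex without exceeding width 2. We take a sequence of width 2 and, at every moment, merge all parts that meet $M$. The only obstacle is a neighbor of $M$ that is still alone after its own two neighbors have been merged. This configuration is also the difficult case in the analyses of [2]. We do not have to repair it, because it cannot occur at both of two suitably chosen vertices. The resulting lemma (Section 3) handles both paths and trees (Section 4).

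For Theorem 2 we may then assume twin-width at least 3, so red degree 4 is allowed. We delete the trees and the middles of the long paths, and compute an optimal sequence for the remaining graph $H$. Bergé, Bonnet and Déprés [5, Section 3] showed how to eliminate long paths within width 4 by zipping them onto a "virtual" red tree. We use their zipping argument with a virtual red path, whose vertices we arrange in an order compatible with the sequence for $H$. This path can then be contracted along with $H$, at a cost of one red edge per part (Section 5).

## 2 Preliminaries

The *feedback edge number* of a graph is the least number of edges whose removal leaves a forest. For a vertex set $M$, we write $N(M)$ for the set of vertices outside $M$ with a neighbor in $M$. A *bikernel* is a polynomial-time reduction to an equivalent instance, possibly of another problem, whose size is bounded in terms of the parameter. As in [2], ours asks whether a trigraph has twin-width at most 2.

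**Twin-Width.** A *trigraph* is a graph whose edges are colored black or red; an ordinary graph has only black edges. The *red degree* of a vertex counts its red edges. All other graph notions, including degree, ignore the colors.

For a partition $\mathcal P$ of $V(G)$, the trigraph $G/\mathcal P$ has the parts as vertices. Two parts are joined by a black edge if all pairs between them are black edges, are non-adjacent if no such pair is an edge, and are joined by a red edge otherwise. *Contracting* a vertex set means taking this quotient with the set as the only non-singleton part.

A *contraction sequence* is a sequence of partitions that starts with the singletons, merges two parts at each step, and ends with one part. Its *width* is the largest red degree in the corresponding quotients, and a *$d$-sequence* is one of width at most $d$. The *twin-width* $\operatorname{tww}(G)$ is the least possible width. We say that $G$ *contracts to $G'$ within width $d$* if some initial segment of a contraction sequence ends with the quotient $G'$ and has width at most $d$. In that case, any $d$-sequence of $G'$ extends to a $d$-sequence of $G$.

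**Preliminary Observations and Remarks.** An optimal sequence of an $n$-vertex trigraph can be found in time $2^{O(n\log n)}$ by trying all sequences. The *restriction* of a sequence to a vertex subset is obtained by intersecting all parts with the subset, and dropping empty parts and repeated partitions. The following is standard.

**Observation 3.** *Let $G'$ arise from $G$ by deleting vertices, deleting red edges, and turning red edges black. Then the restriction of a $d$-sequence of $G$ to $V(G')$ is a $d$-sequence of $G'$.*

*Proof.* If two parts are non-adjacent or joined by a black edge, the same holds in $G'$ for their intersections with $V(G')$. ∎

A vertex set $F$ *hangs from* a vertex $u\notin F$ if $F\cup\{u\}$ induces a black tree and $N(F)\subseteq\{u\}$. We root this tree at $u$. To *flatten* $F$ is to contract the children of $u$ into one vertex, and the rest of $F$, if any, into a second vertex. The next observation is a variant of the usual way to contract a tree [6, Section 3].

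**Observation 4.** *A set $F$ hanging from $u$ can be flattened so that red degrees in $F$ never exceed 2 and no edge at $u$ turns red. At most one further contraction reduces $F$ to a pendant vertex, giving $u$ at most one new red edge.*

*Proof.* By induction, reduce the proper descendants of each non-leaf child $v$ of $u$ to a pendant vertex $v'$. While $u$ has two children $v_1,v_2$, contract $v_1'$ with $v_2'$ if both exist, and then contract $v_1$ with $v_2$. The new child has a black edge to $u$ and at most one other neighbor, which is pendant. No red degree in $F$ exceeds 2 in the process. The last assertion is immediate. ∎

In particular, a 2-sequence of a tree can be found in polynomial time. Twin-width is the maximum, and the feedback edge number is the sum, of the values on the components. We can therefore process components separately, and take as the bikernel the union of the bikernels of the components containing a cycle. From now on, the input graph is connected and $k\ge1$, unless stated otherwise.

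The *core* is what remains after repeatedly deleting vertices of degree 1. The deleted vertices form sets $F_u$, possibly empty, hanging from the core vertices $u$. A *branch vertex* is a vertex of degree at least 3 in the core; if the core is a cycle, we designate one of its vertices instead. The branch vertices split the core into *chains* $p_0p_1\dots p_\ell$, in which $p_0$ and $p_\ell$ are branch vertices, possibly equal, and the *inner vertices* $p_1,\dots,p_{\ell-1}$ are not.

The core has $k-1$ more edges than vertices, so the values $\deg(v)-2$ in the core sum to $2k-2$. Hence there are $b\le 2k$ branch vertices and $b+k-1\le 3k$ chains.

## 3 Collapsing a Path

We first name the configuration that can prevent us from contracting a path.

**Definition 5.** Fix a contraction sequence of a trigraph. A vertex $q$ of degree 2 is *pinched* if some partition in the sequence has both $\{q\}$ and $N(q)$ as parts.

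**Observation 6.** *If two vertices of degree 2 are adjacent, or have exactly one common neighbor, then at most one of them is pinched.*

*Proof.* Of any two partitions in the sequence, one refines the other. Suppose that $q$ and $r$ are both pinched. If they are adjacent, then in one partition $q$ is alone and $r$ is not, and in another $r$ is alone and $q$ is not. If they have exactly one common neighbor, then the parts $N(q)$ and $N(r)$ intersect and neither contains the other. Both situations are impossible. ∎

The next lemma is the only place where we modify a sequence of width 2 other than by restricting it.

**Lemma 7.** *Let $G$ be a trigraph with a fixed 2-sequence, and let $M$ be a non-empty connected vertex set such that*

- *(a) every vertex of $M\cup N(M)$ has degree at most 2;*
- *(b) no vertex of $M$ lies on a 4-cycle or has two neighbors outside $M$;*
- *(c) no vertex of $N(M)$ is pinched.*

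*Let $G'$ arise from $G$ by contracting $M$ to one vertex and coloring all edges at that vertex red. Then $\operatorname{tww}(G')\le2$.*

*Proof.* For a partition $\mathcal P$ in the sequence, call a part *marked* if it meets $M$. Let $\mathcal P'$ be obtained by replacing the marked parts by their union $U$. One merge in $\mathcal P$ changes $\mathcal P'$ by at most one merge, so the partitions $\mathcal P'$, without repetitions, form a contraction sequence of $G'$. The trigraph $G'/\mathcal P'$ arises from $G/\mathcal P$ by contracting the marked parts to $U$ and coloring the edges at $U$ red. We show that its red degrees are at most 2.

We begin with the following claim.

> (∗) If $AB$ is a black edge of $G/\mathcal P$, where $A$ is marked and $|A|\ge2$, then $B=\{q\}$ for some $q\in M$, and $A$ is the only neighbor of $B$.

Indeed, take $p\in A\cap M$. Since $p$ lies on no 4-cycle, $B$ is a singleton $\{q\}$. As $q$ is adjacent to $p$, it has degree at most 2 by (a), and so $A=N(q)$. Thus $q$ is pinched, and (c) gives $q\in M$. This proves (∗).

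*The part $U$.* Since $M$ is connected, the marked parts induce a connected subgraph of $G/\mathcal P$. Delete from $G/\mathcal P$ all leaves $B$ described in (∗). The remaining marked parts, say $r$ in number, still induce a connected subgraph, and no edge to an unmarked part has been lost. Each of them now has degree at most 2: the singletons by (a), and the larger parts because all their remaining edges are red. At most $2r-2(r-1)=2$ edges therefore lead to unmarked parts, and $U$ has degree at most 2.

*An unmarked part $B$.* Its red degree can increase only if it has a black edge to a marked part $A$. By (∗), we then have $A=\{p\}$ with $p\in M$, so $B\subseteq N(p)\setminus M$. By (b), $B$ is a single vertex of $N(M)$, and by (a) its degree is at most 2. ∎

## 4 Establishing Theorem 1

Call a step from a trigraph $G$ to a trigraph $G'$ *safe* if

1. $G$ contracts to $G'$ within width 2, by contractions computable in polynomial time; and
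2. $\operatorname{tww}(G)\le2$ implies $\operatorname{tww}(G')\le2$.

A safe step preserves the answer to our problem and allows 2-sequences to be lifted back. We give one such step for chains and one for hanging sets. In both lemmas, $G$ is a trigraph of maximum red degree at most 2.

**Lemma 8.** *Let $p_0\dots p_\ell$ be a black chain of $G$ with $\ell\ge7$, with the set $F_h:=F_{p_h}$ hanging from each inner vertex $p_h$. For $1\le i$ and $i+2\le j\le\ell-1$, let $G_{i,j}$ be obtained by contracting*
$$\{p_{i+1},\dots,p_{j-1}\}\cup F_i\cup\dots\cup F_j$$
*to one vertex $z$. Then the step from $G$ to $G_{2,\ell-2}$ is safe.*

*Proof.* In $G_{i,j}$, the only neighbors of $z$ are $p_i$ and $p_j$, and both have degree 2.

To reach $G_{2,4}$ from $G$, reduce those of $F_2,F_3,F_4$ that are non-empty to pendant vertices by Observation 4. Then contract $p_3$ with these vertices, starting with its own. To pass from $G_{i,j}$ to $G_{i-1,j}$, reduce $F_{i-1}$ to a pendant vertex if it is non-empty. Then contract $z$ first with $p_i$ and next with that vertex. We pass to $G_{i,j+1}$ symmetrically.

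In all these moves, the growing vertex has just two neighbors, and each of them has at most one other red edge. Hence, within width 2, $G$ contracts to $G_{2,\ell-2}$, and $G_{2,\ell-2}$ contracts to every $G_{i,j}$ with $i\in\{1,2\}$ and $j\in\{\ell-2,\ell-1\}$. It remains to show that if $G$ has a 2-sequence, then so does one of these four trigraphs.

Restrict the 2-sequence to $G-(F_1\cup\dots\cup F_{\ell-1})$, where all inner vertices of the chain have degree 2. By Observation 6, there are $i\in\{1,2\}$ and $j\in\{\ell-2,\ell-1\}$ such that $p_i$ and $p_j$ are not pinched.

Now restrict the original sequence to the larger trigraph $G^-:=G-(F_i\cup\dots\cup F_j)$. The vertices $p_i$ and $p_j$ are not pinched here either, since the two parts witnessing a pinch would survive the further restriction. The set $M=\{p_{i+1},\dots,p_{j-1}\}$ has at least two vertices, and every cycle through it contains the whole chain. Thus Lemma 7 applies to $G^-$ and $M$, and gives $\operatorname{tww}(G_{i,j})\le2$. ∎

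The same lemma lets us reduce hanging sets, to shapes similar to the stumps of [2].

**Lemma 9.** *If $F$ hangs from a vertex $u$ of $G$, there is a safe step that contracts $F$ to a forest on at most four vertices and leaves $G-F$ unchanged.*

*Proof.* In both cases below, condition 1 follows from Observation 4. To verify condition 2, assume that $G$ has a 2-sequence, and equip induced subtrigraphs with its restrictions.

*Case 1: $u$ has two non-leaf children $v_1,v_2$.* Let $G'$ be obtained by flattening $F$. Choose a child $w_i$ of each $v_i$, and let $G^-$ arise from $G$ by deleting all of $F$ except $v_1,w_1,v_2,w_2$. By Observation 6, we may assume that $v_1$ is not pinched in $G^-$. Lemma 7 with $M=\{w_1\}$ shows that $G^-$ still has twin-width at most 2 when $v_1w_1$ is colored red. Deleting $v_2$ and $w_2$ from this trigraph gives $G'$.

*Case 2: $u$ has at most one non-leaf child.* Contract the leaf children of $u$ into one vertex, which creates no red edge. If there is a non-leaf child $v$, also flatten the set of its proper descendants. Call the result $G'$. If $v$ does not exist or has no grandchild, then $G'$ is isomorphic to an induced subtrigraph of $G$, and we are done.

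Otherwise, let $w$ be a child of $v$ that has a child $x$. Let $G^-$ arise from $G$ by deleting all of $F$ except $v,w,x$ and one leaf child of $u$, if there is one. Then $G'$ is $G^-$ with the edge $wx$ possibly colored red. By Observation 6, one of $v,w$ is not pinched in $G^-$.

- If $w$ is not pinched, Lemma 7 with $M=\{x\}$ and Observation 3 give $\operatorname{tww}(G')\le2$.
- If $v$ is not pinched, Lemma 7 with $M=\{w,x\}$ shows that contracting $w$ and $x$ in $G'$ gives a trigraph of twin-width at most 2. Since $G'$ has maximum red degree at most 2, again $\operatorname{tww}(G')\le2$. ∎

*Proof of Theorem 1.* Apply Lemma 8 in turn to every chain with $\ell\ge7$. Each application leaves the other chains and all remaining hanging sets untouched. Afterwards every chain has at most five inner vertices, so the core has at most $2k+5\cdot3k=17k$ vertices.

Next apply Lemma 9 to $F_u$ for every core vertex $u$. The resulting trigraph $K$ has at most $85k$ vertices. Its feedback edge number is still $k$, so it has $O(k)$ edges. All steps were safe, so $\operatorname{tww}(G)\le2$ if and only if $\operatorname{tww}(K)\le2$. Exhaustive search finds a 2-sequence of $K$, if there is one, in time $2^{O(k\log k)}$, and we prepend the contractions leading from $G$ to $K$. ∎

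## 5 Establishing Theorem 2

We now show that a contraction sequence of a small induced subgraph can be extended to the whole input graph. This argument does not use Sections 3 and 4; Theorem 1 enters only at the end, to deal with small twin-width.

### 5.1 Initial Setup

Call a chain $p_0\dots p_\ell$ of the input graph $G$ *long* if $\ell\ge6k+3$. Its *middle* is the path $p_2\dots p_{\ell-2}$, which has at least $6k$ vertices, and its *connectors* are $p_1$ and $p_{\ell-1}$. Let $H$ be the core with all middles deleted. Then $H$ is an induced subgraph of $G$, and
$$|V(H)|\le 2k+3k(6k+1)=O(k^2).$$

Fix a $d$-sequence of $H$. Order $V(H)$ so that every part occurring in the sequence is an interval. Such an order is obtained by undoing the merges one at a time and placing the two halves of each part side by side. Let $x_1<\dots<x_m$ be the connectors in this order, and note that $m\le6k$.

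**Definition 10.** The *comb* $H^+$ is obtained from $H$ by adding a new vertex $t_x$ and a red edge $xt_x$ for each $x\in V(H)$, and then adding the edges of a red path $t_{x_1}t_{x_2}\dots t_{x_m}$. This path is the *spine*.

### 5.2 Contracting the Comb

The order of the spine was chosen to make the following lemma hold.

**Lemma 11.** *A contraction sequence of $H^+$ of width at most $\max\{d+1,4\}$ can be constructed in polynomial time.*

*Proof.* For $A\subseteq V(H)$, let $t_A=\{t_x: x\in A\}$. Whenever the sequence of $H$ merges $A$ and $B$, first merge $t_A$ with $t_B$, and then merge $A$ with $B$. At the end, merge the two remaining parts.

Each part inside $V(H)$ has exactly one neighbor outside $V(H)$, so its red degree is at most $d+1$. Each other part has the form $t_A$ for an interval $A$, and so meets the spine in a subpath, possibly empty. It therefore has at most two neighbors outside $V(H)$. It also has at most two neighbors inside $V(H)$: two between the paired merges, and one otherwise. Its degree is thus at most 4. ∎

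### 5.3 Zipping the Middles onto the Spine

The last step of the next proof is the zipping argument of [5].

**Lemma 12.** *Given a $d$-sequence of $H$, a contraction sequence of $G$ of width at most $\max\{d+1,4\}$ can be constructed in polynomial time.*

*Proof.* First reduce every non-empty $F_u$ to a pendant vertex by Observation 4. Then, whenever $u$ lies in a middle, contract this vertex with $u$. Throughout, vertices of $H$ have red degree at most 2, and vertices of middles have red degree at most 3. The resulting trigraph $G_1$ consists of $H$, the middles, and at most one added pendant vertex at each vertex of $H$.

Let $G_2$ be obtained from $H^+$ by adding each middle as a red path, attached to its two connectors by red edges. If we identify the pendant vertex at $x$ with $t_x$, then $G_1$ arises from $G_2$ by the operations of Observation 3. It therefore suffices to find a suitable sequence for $G_2$. By Lemma 11, we only need to show that $G_2$ contracts to $H^+$ within width 4.

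The red degrees in $G_2$ are at most 3. We remove the middles one at a time. Consider a middle whose connectors are $x_i$ and $x_j$, where $i<j$. It has at least $6k\ge j-i+1$ vertices. By contracting consecutive vertices, shorten it to a path $q_iq_{i+1}\dots q_j$, with $q_i$ adjacent to $x_i$ and $q_j$ adjacent to $x_j$. Now contract $q_h$ into $t_{x_h}$ for $h=i,\dots,j$, in this order.

After step $h<j$, what remains of the middle is a red path $q_{h+1}\dots q_j$ attached to $t_{x_h}$ and $x_j$. Apart from this, the trigraph is the one we started with, minus the middle. So $t_{x_h}$ has red degree at most 4, and all other red degrees are at most 3. After step $j$, the middle has disappeared and nothing else has changed. Repeating this for every middle yields $H^+$. ∎

### 5.4 Putting Everything Together

*Proof of Theorem 2.* Here we also allow $G$ to be a tree. First, repeatedly contract twins, that is, pairs of vertices whose contraction creates no red edge. If one vertex remains, output this 0-sequence. Otherwise, the remaining graph is isomorphic to an induced subgraph of $G$, and every contraction in it creates a red edge. Hence $\operatorname{tww}(G)\ge1$.

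Return to the original graph $G$. If it has a 2-sequence, find one by Theorem 1, or by Observation 4 if $G$ is a tree. Its width is at most $\operatorname{tww}(G)+1$.

In the remaining case, $\operatorname{tww}(G)\ge3$. Compute an optimal sequence of $H$ by exhaustive search in time $2^{O(k^2\log k)}$. Since $H$ is an induced subgraph of $G$, Lemma 12 turns it, in polynomial time, into a sequence of $G$ of width at most
$$\max\{\operatorname{tww}(H)+1,\,4\}\le\operatorname{tww}(G)+1. \qquad ∎$$

## 6 Concluding Remarks

Lemma 12 shows that, once the twin-width is at least 3, it is determined up to an additive 1 by an explicit induced subgraph on $O(k^2)$ vertices. The constant 4 in that lemma cannot be lowered. For a sufficiently long subdivision of $K_6$, the graph $H$ is a disjoint union of stars and has twin-width 0, whereas the subdivision has twin-width at least 4 [1].

Our proof does not remove the additive error, which the authors of [2] expect to be avoidable. For twin-width at least 3, the error arises in Lemma 11, from the red edge that joins each part $A$ to $t_A$.
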